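\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9.5in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\uC}{\underline{C}}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\title{Signed Shellings, Superforms, and Tropical Poincar\'e Duality}
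\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Poincar\'e duality for tropical manifolds, a theorem of Jell, Shaw, and Smacka, without tropical modifications. The sheaf of $p$-forms on a Bergman fan is filtered by constant sheaves on half-open cones, and the duality comes from exchanging the open and closed walls of each cone. We also prove their comparison of Dolbeault and tropical cohomology for polyhedral spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lagerberg's superforms \cite{Lag} are real analogues of complex $(p,q)$-forms. They can be restricted to polyhedral complexes and integrated over them \cite{CLD,Gub}, and their differential $d''$ defines Dolbeault groups $H^{p,q}_{d''}(X)$ on any polyhedral space $X$. The tropical cohomology groups $H^{p,q}_{\trop}(X)$ of Itenberg, Katzarkov, Mikhalkin, and Zharkov \cite{IKMZ} are instead defined by singular cochains. Jell, Shaw, and Smacka proved two theorems about these groups \cite[Theorems 1 and 2]{JSS}. The first says that they agree.

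\begin{introthm}\label{thm1}
For every polyhedral space $X$ with a face structure, we have canonically
\[
H^{p,q}_{\trop}(X)\cong H^{p,q}_{d''}(X)\qquad\text{and}\qquad H^{p,q}_{\trop,c}(X)\cong H^{p,q}_{d'',c}(X).
\]
\end{introthm}

For this theorem we keep the plan of \cite{JSS}, which is to resolve one sheaf $\cF^p$ in two ways, and only shorten the local steps. One homotopy formula gives both the Poincar\'e lemma and the kernel of $d''$. One cone construction handles cochains at finite points and at infinity.

The second theorem, our main concern, is about tropical manifolds. Their local models are the products $V\times\T^r$, where $V$ is the support of the Bergman fan of a matroid and $\T=[-\infty,\infty)$.

\begin{introthm}\label{thm2}
For every tropical manifold $X$ of dimension $n$ and all $p,q$, integration of superforms induces an isomorphism
\[
\PD\colon H^{p,q}_{d''}(X)\longrightarrow H^{n-p,n-q}_{d'',c}(X)^*.
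\]
\end{introthm}

To prove Theorem \ref{thm2}, we order the monomials $d'x_{i_1}\wedge\dots\wedge d'x_{i_p}$ by the sum of their indices. This leads to a filtration of $\cF^p$ on $V\times\T^r$ whose quotients are constant sheaves on \emph{pieces}, which are facets with some walls deleted. Deleting the other walls instead turns the pieces of $\cF^p$ into those of $\cF^{n-p}$. Near a point $z$, a piece has nonzero compactly supported cohomology exactly when its complementary piece contains $z$. So for a small neighborhood $U$ of $z$, the cohomology $H^\bullet_c(U,\cF^{n-p})$ lies in degree $n$ and has the dimension of the stalk $\cF^p_z$. A bump function shows that $\PD$ is injective for $q=0$, and local duality follows.

The proof in \cite{JSS} is an induction by deletion and contraction. It uses the description of these operations as tropical modifications, the invariance of cohomology under closed modifications, the identification of $\cF^\bullet$ with Orlik--Solomon algebras \cite{Zha}, and the exact sequence for those algebras. It must then check that residue maps are compatible with integration. Separate arguments add the factor $\T^r$ and pass to small neighborhoods of arbitrary points. The later proofs of Jell, Rau, and Shaw \cite{JRS}, Gross and Shokrieh \cite{GS}, and Amini and Piquerez \cite{AP}, which also cover integer coefficients, rest on modifications as well. None of these steps is needed here. Their place is taken by two short lemmas on flags of flats, Lemmas \ref{lem:shelling} and \ref{lem:monomials}, and one count that is valid at every point of $V\times\T^r$.

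Several ingredients come from earlier work. Lemma \ref{lem:shelling} is Bj\"orner's lexicographic shelling \cite{Bj80}, which we apply with a different order of the ground set for each monomial. Lemma \ref{lem:monomials} is a local form of the no-broken-circuit basis theorem \cite{Bj82,OT}. Both are proved in full below. Complementary half-open cones are familiar from combinatorial reciprocity \cite{Sta}. The injectivity of the duality map on fans appears in \cite{Aks,AP}, and Aksnes uses it to give a numerical criterion for duality, assuming the vanishing of lower homology. The passage from local to global duality is that of \cite{JSS}.

The closest combinatorial construction we know is due to Coron \cite{Cor}. He studies the duals of Orlik--Solomon algebras as an operad, using Gr\"obner bases whose monomials are flags with one of two symbols on each step. This and the Koszul self-duality of the Gerstenhaber operad suggested our signed words. What we add is the filtration of $\cF^p$ by complementary pieces and the resulting proof of Theorem \ref{thm2}.

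Section \ref{sec:forms} fixes the definitions, and Section \ref{sec:comparison} proves Theorem \ref{thm1}. Section \ref{sec:PD} proves Theorem \ref{thm2}. From Section \ref{sec:comparison} it needs only Proposition \ref{prop:poincare}. We use basic sheaf cohomology \cite{Bre} freely.

\section{Superforms}\label{sec:forms}

This section recalls the setting of \cite{JSS} and describes the stalks of the sheaves of superforms.

\subsection{Polyhedral spaces}

Write $[N]=\{1,\dots,N\}$. The \emph{sedentarity} of $z\in\T^N$ is the set $\{i: z_i=-\infty\}$. The points of sedentarity $I$ form a stratum $\R^N_I\cong\R^{N-|I|}$. For $\sigma\subset\T^N$ we put $\sigma_I=\sigma\cap\R^N_I$. The continuous map $\pi_I\colon\T^N\to\T^N$ sets the coordinates in $I$ to $-\infty$. A \emph{polyhedron} in $\T^N$ is the closure of a polyhedron in some stratum. We write $\LL(P)$ for the vector space parallel to an ordinary polyhedron $P$.

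\begin{defn}
A \emph{polyhedral space} is a second countable Hausdorff space with an atlas of charts onto open subsets of supports $|\cC|$ of finite polyhedral complexes $\cC$ in spaces $\T^N$. The transition maps must be restrictions of continuous extensions of affine maps $\R^N\to\R^{N'}$.
\end{defn}

Such a space is locally compact and metrizable, so all its open subsets are paracompact.

\subsection{Sheaves of superforms}

\begin{defn}
A \emph{$(p,q)$-superform} on an open set $U\subset\R^N$ is an element of $\bigwedge^p(\R^N)^*\otimes A^q(U)$, where $A^q$ denotes smooth $q$-forms. We write $d'x_i$ for the generators of the first factor and put $d''=(-1)^p\id\otimes d$. A superform $\alpha$ \emph{vanishes on} a polyhedron $P$ if the $q$-form $\langle\alpha,v\rangle$ restricts to zero on $P\cap U$ for all $v\in\bigwedge^p\LL(P)$.

A superform on an open subset of $\T^N$ consists of a superform on each stratum. Near each point of sedentarity $I$, these must all be pulled back by $\pi_I$ from the one on $\R^N_I$. The sheaf $\cA^{p,q}$ on $|\cC|$ consists of such superforms modulo those vanishing on $\sigma_I$ for all $\sigma\in\cC$ and all $I$.
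\end{defn}

These sheaves, the differential $d''$, and the wedge product are compatible with affine pullback, so they are defined on every polyhedral space. Products of bump functions in one variable, constant near $-\infty$, give partitions of unity in $\cA^{0,0}$. Hence all $\cA^{0,0}$-modules are fine, and so acyclic for global sections with or without compact support.

\begin{lem}\label{lem:stalk}
If $z\in|\cC|$ has sedentarity $I$, then $\cA^{p,q}_z$ is the space of germs at $z$ of superforms on $\R^N_I$, modulo those vanishing on $\sigma_I$ for all $\sigma\in\cC$ containing $z$.
\end{lem}

\begin{proof}
It suffices to show that $\pi_I(\sigma)\subset\sigma$ when $z\in\sigma$. Then a germ vanishing on $\sigma_I$ pulls back to one vanishing on all $\sigma_J$ near $z$. Let $\sigma$ be the closure of an ordinary polyhedron $P$, and choose $z_k\in P$ tending to $z$. For $x\in P$ and $0<t<1$, the points $(1-t)x+tz_k\in P$ tend to $(1-t)\pi_I(x)+tz$. Letting $t\to0$ gives $\pi_I(x)\in\sigma$, and the claim follows by continuity.
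\end{proof}

\begin{defn}
For $z$ as above, put $\bF_p(z)=\sum_{\sigma\ni z}\bigwedge^p\LL(\sigma_I)$. Let $\cF^p\subset\cA^{p,0}$ be the subsheaf of superforms that are locally represented with constant coefficients.
\end{defn}

Lemma \ref{lem:stalk} gives $\cF^p_z=\bF_p(z)^*$.

\section{Comparison of cohomologies}\label{sec:comparison}

Let $X$ be a polyhedral space. We show that superforms and tropical cochains both compute the cohomology of $\cF^p$.

\subsection{Dolbeault cohomology}

The groups $H^{p,q}_{d''}(X)$ and $H^{p,q}_{d'',c}(X)$ are the cohomology groups of $(\cA^{p,\bullet}(X),d'')$ and of its subcomplex $\cA_c^{p,\bullet}(X)$ of sections with compact support. As in \cite{Jel}, we use the radial homotopy.

\begin{prop}\label{prop:poincare}
The complex $\cA^{p,\bullet}$ is a fine resolution of $\cF^p$. Hence
\[
H^{p,q}_{d''}(X)\cong H^q(X,\cF^p)\qquad\text{and}\qquad H^{p,q}_{d'',c}(X)\cong H^q_c(X,\cF^p).
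\]
\end{prop}

\begin{proof}
Describe the stalk at $z$ by Lemma \ref{lem:stalk}, and take $z$ as the origin of $\R^N_I$. On a ball around it, define an operator on $q$-forms by
\[
(K\omega)_x=\int_0^1t^{q-1}\omega_{tx}(x,\cdot,\dots,\cdot)\,dt\quad(q>0),\qquad K\omega=0\quad(q=0).
\]
Extend it to superforms as $(-1)^p\id\otimes K$. The classical homotopy formula says that $d''K\alpha+Kd''\alpha$ equals $\alpha$ for $q>0$, and $\alpha-\alpha(0)$ for $q=0$. Each $\sigma_I$ through the origin is convex, so $K$ preserves the superforms vanishing on it. The formula therefore holds in the stalk. Thus a closed germ is exact if $q>0$ and has constant coefficients if $q=0$.
\end{proof}

\subsection{Tropical cohomology}

A \emph{face structure} \cite[Definition 3.2]{JSS} is a finite cover of $X$ by closed sets that meet along common faces. Each of them lies in a chart and is cut out there by a maximal polyhedron of a fixed polyhedral complex. The relative interiors of all their faces, including the faces at infinity, partition $X$. We call these the \emph{open faces}.

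The space $\bF_p(z)$ is constant along an open face $\tau$ and is denoted $\bF_p(\tau)$. If $\tau'$ is a face of $\tau$ of sedentarity $I$, then $\pi_I$ induces a map $\iota\colon\bF_p(\tau)\to\bF_p(\tau')$. Its dual sends a germ of $\cF^p$ on $\tau'$ to the nearby germs on $\tau$.

\begin{defn}
A singular simplex $\delta\colon\Delta_q\to X$ is \emph{stratified} if it maps each open face of $\Delta_q$ into an open face of $X$. Let $\tau(\delta)$ be the open face that receives the interior. For $U\subset X$ open, put
\[
C_{p,q}(U)=\bigoplus_\delta\bF_p(\tau(\delta)),\qquad \partial(v\otimes\delta)=\sum_j(-1)^j\iota(v)\otimes\delta^j,
\]
where $\delta$ runs over the stratified $q$-simplices in $U$ and $\delta^j$ is the $j$-th face of $\delta$. Let $C^{p,\bullet}(U)$ be the dual complex. Then $H^{p,q}_{\trop}(X)$ is the cohomology of $C^{p,\bullet}(X)$, and $H^{p,q}_{\trop,c}(X)$ is that of the cochains restricting to zero on the complement of some compact set.
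\end{defn}

Let $\uC^{p,q}$ be the sheaf associated with $U\mapsto C^{p,q}(U)$. Taking germs sends a section of $\cF^p$ to a $0$-cocycle, so $\cF^p\subset\uC^{p,0}$.

\begin{lem}\label{lem:cone}
The complex $\uC^{p,\bullet}$ is a resolution of $\cF^p$.
\end{lem}

\begin{proof}
Fix $z\in X$ and a chart around it. Identify $\T$ with $[-1,1)$ by $t\mapsto t/(1+|t|)$. Polyhedra and transition maps then become semialgebraic. Hence $z$ has a compact semialgebraic neighborhood in which all open faces are semialgebraic. A compact semialgebraic set can be triangulated so that finitely many given semialgebraic subsets are unions of open simplices \cite[Theorem 9.2.1]{BCR}. Apply this to the open faces and to $\{z\}$. Scaling the open star of $z$ gives arbitrarily small open neighborhoods $U$ with homotopies $h\colon U\times[0,1]\to U$ such that $h(x,0)=z$, $h(x,1)=x$, and $h(x,t)$ lies in the same open face as $x$ for $t>0$.

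For a stratified simplex $\delta$ in $U$, define its cone $z*\delta$ by $(1-t)e+ts\mapsto h(\delta(s),t)$, where $e$ is a new first vertex. The cone is stratified and $\tau(z*\delta)=\tau(\delta)$. So we may put $k(v\otimes\delta)=v\otimes(z*\delta)$, and we have
\[
\partial k+k\partial=\id\quad(q>0),\qquad \partial k(v\otimes x)=v\otimes x-\iota(v)\otimes z\quad(q=0).
\]
Thus cocycles of positive degree on $U$ are coboundaries, and a $0$-cocycle is determined by its value in $\bF_p(z)^*=\cF^p_z$. This proves exactness at $z$.
\end{proof}

The next statement goes back to \cite{MZ}. Its proof is the usual one for singular cohomology.

\begin{prop}\label{prop:trop}
We have $H^{p,q}_{\trop}(X)\cong H^q(X,\cF^p)$ and $H^{p,q}_{\trop,c}(X)\cong H^q_c(X,\cF^p)$ canonically.
\end{prop}

\begin{proof}
Cochains extend by zero, and compatible cochains on an open cover can be glued. On a paracompact space, a presheaf with the gluing property surjects onto the sections of its associated sheaf \cite[Theorem I.6.2]{Bre}. So $\theta_U\colon C^{p,\bullet}(U)\to\uC^{p,\bullet}(U)$ is surjective for every open $U$, and the sheaves $\uC^{p,q}$ are flasque.

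For an open cover $\cU$ of $U$, let $C^{\cU}\subset C_{p,\bullet}(U)$ be spanned by the simplices lying in a member of $\cU$. Barycentric subdivision and its chain homotopy to the identity \cite[proof of Proposition 2.21]{Hat} replace a simplex $\delta$ by signed sums of composites $\delta\circ a$, with $a$ an affine map of simplices. Such an $a$ sends open faces into open faces, so $\delta\circ a$ is stratified. The same formulas, with terms $\iota(v)\otimes(\delta\circ a)$, thus define a subdivision operator and a homotopy on $C_{p,\bullet}(U)$. Both preserve $C^{\cU}$, and repeated subdivision moves any chain into $C^{\cU}$. Hence $C_{p,\bullet}(U)/C^{\cU}$ is acyclic. The kernel of $\theta_U$ is the directed union of the duals of these quotients, so $\theta_U$ is a quasi-isomorphism.

Taking $U=X$ and using Lemma \ref{lem:cone} gives the first claim. For compact $Q\subset X$, restriction from $X$ to $X\setminus Q$ is surjective on both $C^{p,\bullet}$ and $\uC^{p,\bullet}$. By the five lemma, $\theta_X$ is a quasi-isomorphism between the two kernels. The union over all $Q$ gives the second claim, since flasque sheaves are also acyclic for compact supports.
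\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Combine Propositions \ref{prop:poincare} and \ref{prop:trop}.
\end{proof}

\section{Poincar\'e duality}\label{sec:PD}

We first recall tropical manifolds and the duality map. We then construct the filtration of $\cF^p$ and deduce Theorem \ref{thm2} from it.

\subsection{Tropical manifolds and integration}

Let $M$ be a loopless matroid of rank $d+1$ on $E=\{0,1,\dots,m\}$. If $G$ is a flat and $i\notin G$, then the closure $\cl(G\cup\{i\})$ is the unique flat of rank $\rk G+1$ containing $G$ and $i$. We identify $\R^E/\R(1,\dots,1)$ with $\R^m$ by setting $x_0=0$.

A \emph{flag} is a maximal chain of flats $\emptyset=G_{-1}\subsetneq G_0\subsetneq\dots\subsetneq G_d=E$. Its \emph{blocks} are the sets $P_k=G_k\setminus G_{k-1}$. It defines a simplicial cone $\sigma\subset\R^m$, consisting of the points $x$ that take a constant value $t_k$ on each $P_k$, with
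\[
t_0\le t_1\le\dots\le t_d.
\]
Equivalently, $x\in\sigma$ if and only if all sublevel sets $\{i:x_i\le t\}$ belong to the flag. These cones are the \emph{facets} of the Bergman fan of $M$ \cite{AK}. We write $V$ for their union. Put
\[
B(\sigma)=\{\min P_0,\dots,\min P_d\}\setminus\{0\}.
\]
The $d$ functions $x_b$ with $b\in B(\sigma)$ are linear coordinates on $\LL(\sigma)$.

\begin{defn}
A \emph{tropical manifold} of dimension $n$ is a polyhedral space with charts onto open subsets of products $Y=V\times\T^r$ with $d+r=n$, whose transition maps have integral linear parts. The matroid and $r$ may depend on the chart, and all weights are one.
\end{defn}

We write $y_1,\dots,y_r$ for the coordinates on $\T^r$. Each facet $\sigma\times\T^r$ of $Y$ has $n$ \emph{walls}: the $d$ walls $t_{k-1}=t_k$ and the $r$ walls $y_j=-\infty$.

By Lemma \ref{lem:stalk}, an $(n,q)$-superform on $Y$ vanishes near all points of nonempty sedentarity. For an oriented rational polyhedron $\rho$, let $\Lambda_\rho$ be the wedge product of a positive lattice basis of $\LL(\rho)$. The integral of $\omega\in\cA^{n,n}_c(Y)$ is
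\[
\int_Y\omega=(-1)^{n(n-1)/2}\sum_{\rho=\sigma\times\R^r}\ \int_\rho\langle\omega,\Lambda_\rho\rangle.
\]
It is unchanged by reorientation, subdivision, and integral affine isomorphisms. So a partition of unity defines the integral on a tropical manifold $X$. We recall the proof of Stokes' formula \cite{CLD,Gub}.

\begin{lem}\label{lem:stokes}
For $\beta\in\cA_c^{n,n-1}(X)$ we have $\int_Xd''\beta=0$.
\end{lem}

\begin{proof}
We may assume that $X=Y$. By the classical Stokes formula, the integral is a sum of terms $\pm\int_\tau\langle\beta,\nu_\tau\wedge\Lambda_\tau\rangle$ over the codimension one cones $\tau$ of $V\times\R^r$. Here $\nu_\tau$ is the sum of primitive inward normal vectors of the facets containing $\tau$. The chain of flats of $\tau$ has one step $G\subset G'$ of rank two. These facets correspond to the flats $H$ with $G\subsetneq H\subsetneq G'$, and the normal vectors are $-\sum_{i\in H\setminus G}e_i$. The sets $H\setminus G$ partition $G'\setminus G$, so $\nu_\tau\in\LL(\tau)$ and each term is zero.
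\end{proof}

\begin{defn}\label{def:PD}
Fix $p$. For $U\subset X$ open, let $\cD^q(U)$ be the algebraic dual of $\cA_c^{n-p,n-q}(U)$, with differential $(d''T)(\beta)=(-1)^{p+q+1}T(d''\beta)$. Define
\[
\PD\colon\cA^{p,q}(U)\to\cD^q(U),\qquad \PD(\alpha)(\beta)=\int_U\alpha\wedge\beta.
\]
\end{defn}

Partitions of unity show that $\cD^q$ is a sheaf. It is an $\cA^{0,0}$-module, hence fine. By Lemma \ref{lem:stokes} and the Leibniz rule, $\PD$ is a map of complexes. Since duality of vector spaces is exact,
\begin{equation}\label{eq:dual}
H^q(\cD^\bullet(U))=H^{n-p,n-q}_{d'',c}(U)^*.
\end{equation}
The induced map on cohomology is that of \cite{JSS}, up to a sign depending only on $p$ and $q$.

\subsection{Signed shellings}

We attach to each subset of $[m]$ a partition of $V$ into half-open cones.

\begin{defn}
Let $S\subset[m]$. For $i\in E$ put $\epsilon_S(i)=-i$ if $i\in S$, and $\epsilon_S(i)=i$ otherwise. The \emph{$S$-word} of a facet $\sigma$ of $V$ is the sequence of distinct integers
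\[
(w_0,\dots,w_d),\qquad w_k=\min\epsilon_S(P_k).
\]
Let $\sigma^S$ be obtained from $\sigma$ by deleting the wall $t_{k-1}=t_k$ whenever $w_{k-1}>w_k$.
\end{defn}

The word determines the facet, because $G_k=\cl(G_{k-1}\cup\{|w_k|\})$.

\begin{lem}\label{lem:shelling}
Fix $S$ and order the facets of $V$ lexicographically by their $S$-words. Then $x\in\sigma^S$ if and only if $\sigma$ is the first facet containing $x$. In particular, the sets $\sigma^S$ partition $V$.
\end{lem}

\begin{proof}
The flags of the facets containing $x$ are built one step at a time. Given $G_{k-1}$, let $L_k$ be the set of elements of $E\setminus G_{k-1}$ on which $x$ is smallest. Then $G_{k-1}\cup L_k$ is a sublevel set of $x$, hence a flat, and the choices for $G_k$ are the flats $\cl(G_{k-1}\cup\{i\})$ with $i\in L_k$. So the first facet containing $x$ is the one with $w_k=\min\epsilon_S(L_k)$ for all $k$.

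For any facet containing $x$, the set $L_k$ is the union of the blocks $P_l$ with $l\ge k$ and $t_l=t_k$. The condition therefore says that the word increases along each run of equal values among $t_0,\dots,t_d$. This means that $x\in\sigma^S$.
\end{proof}

Write $d'x_S=\bigwedge_{i\in S}d'x_i$. Choose a total order $\prec$ on the $p$-element subsets of $[m]$ in which sets with smaller sum come first.

\begin{lem}\label{lem:monomials}
Let $|S|=p$ and $x\in\sigma^S$. In the stalk $\cF^p_x$, the form $d'x_S$ lies outside the span of the $d'x_T$ with $T\prec S$ if and only if $S\subset B(\sigma)$.
\end{lem}

\begin{proof}
Suppose that $S\subset B(\sigma)$. On $\sigma$ each index can be replaced by the minimum of its block. So $d'x_T$ restricts to zero or to $\pm d'x_{T'}$ with $T'\subset B(\sigma)$ and $T'\preceq T$. The monomials indexed by subsets of $B(\sigma)$ are independent on $\sigma$. Hence $d'x_S$ is not a combination of earlier monomials.

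Suppose that $S\not\subset B(\sigma)$. Then some block $P_k$ contains an element of $S$ larger than $j=\min P_k$, so $w_k<-j$. Let $l$ be the first index with $t_l=t_k$ at $x$. As $x\in\sigma^S$, we have $w_l<\dots<w_k<-j$. Therefore
\[
A=\{|w_l|,\dots,|w_k|\}
\]
is a subset of $S$ whose elements are all larger than $j$. Moreover,
\[
A\cup\{j\}\subset G_k\setminus G_{l-1}\qquad\text{and}\qquad \rk G_k-\rk G_{l-1}=|A|.
\]
The flat $G_{l-1}=\{i:x_i<t_k\}$ belongs to the flag of every facet containing $x$. In each such flag, two elements of $A\cup\{j\}$ share a block. Otherwise, adding them to $G_{l-1}$ in the order of their blocks would raise the rank $|A|+1$ times within $G_k$. So on every facet containing $x$ we have
\[
\bigwedge_{a\in A}(d'x_a-d'x_j)=0.
\]
Multiply by $d'x_{S\setminus A}$ and expand. This writes $d'x_S$ as a sum of terms $\pm d'x_j\wedge d'x_{S\setminus\{a\}}$ with $a\in A$. As $j<a$, each term is zero or, up to sign, an earlier monomial.
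\end{proof}

\begin{defn}
A \emph{label of degree $p$} on $Y=V\times\T^r$ is a triple $c=(\sigma,S,J)$, where $\sigma$ is a facet of $V$, $S\subset B(\sigma)$, $J\subset[r]$, and $|S|+|J|=p$. Its \emph{piece} is
\[
Y_c=\sigma^S\times O_J,\qquad\text{where }O_J=\{y\in\T^r: y_j>-\infty\text{ for all }j\in J\}.
\]
Its \emph{complement} is the label $\bar c=(\sigma,\,B(\sigma)\setminus S,\,[r]\setminus J)$ of degree $n-p$.
\end{defn}

For a locally closed set $Z$, let $\R_Z$ be the constant sheaf on $Z$ extended by zero.

\begin{prop}\label{prop:filtration}
The sheaf $\cF^p$ on $Y$ has a finite filtration whose successive quotients are the sheaves $\R_{Y_c}$, one for each label $c$ of degree $p$.
\end{prop}

\begin{proof}
First let $r=0$. Filter $\cF^p$ by adding its generators $d'x_S$ in the order $\prec$. The quotient at the step $S$ is generated by one global section. It is therefore $\R_Z$, where the closed set $Z$ is the support of that section. By Lemmas \ref{lem:shelling} and \ref{lem:monomials}, $Z$ is the disjoint union of the $\sigma^S$ with $S\subset B(\sigma)$. List the facets $\sigma_1,\sigma_2,\dots$ as in Lemma \ref{lem:shelling}, and consider the closed sets $Z_i=Z\cap(\sigma_1\cup\dots\cup\sigma_i)$. Then $Z_i\setminus Z_{i-1}$ is $\sigma_i^S$ if $S\subset B(\sigma_i)$, and is empty otherwise. The exact sequences
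\[
0\to\R_{Z_i\setminus Z_{i-1}}\to\R_{Z_i}\to\R_{Z_{i-1}}\to0
\]
give the required refinement.

For general $r$, a germ of $\cF^p$ at $(x,y)$ is uniquely a sum $\sum_J\alpha_J\wedge d'y_J$ over the sets $J$ with $y\in O_J$, where $\alpha_J$ is a germ of $\cF_V^{p-|J|}$ at $x$. Thus $\cF^p$ is the direct sum over $J\subset[r]$ of the sheaves $\cF_V^{p-|J|}$, pulled back to the open sets $V\times O_J$ and extended by zero. Both operations are exact, so the claim follows from the first case.
\end{proof}

\begin{lem}\label{lem:complement}
For a label $c=(\sigma,S,J)$, each wall of $\sigma\times\T^r$ is deleted in exactly one of the pieces $Y_c$ and $Y_{\bar c}$.
\end{lem}

\begin{proof}
Since $S\subset B(\sigma)$, we have $w_k=\pm\min P_k$, and $w_k<0$ exactly when $\min P_k\in S$. The block containing $0$ has the letter $0$. Replacing $S$ by $B(\sigma)\setminus S$ thus negates the word, which exchanges its ascents and descents. The wall $y_j=-\infty$ is deleted exactly when $j\in J$.
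\end{proof}

\begin{exa}
The uniform matroid of rank two on $\{0,1,2\}$ gives the tropical line. Its six labels have the following words and pieces.
\[
\begin{array}{c|c|c|c}
\text{ray}&P_0,\ P_1&S=\emptyset&S=B(\sigma)\\ \hline
e_1+e_2&\{0\},\ \{1,2\}&(0,1),\text{ closed}&(0,-1),\text{ open}\\
-e_1&\{1\},\ \{0,2\}&(1,0),\text{ open}&(-1,0),\text{ closed}\\
-e_2&\{2\},\ \{0,1\}&(2,0),\text{ open}&(-2,0),\text{ closed}
\end{array}
\]
Closed rays contribute to the stalk at the origin, and open rays contribute to $H^1_c$. So $\cF^0_0$ and $H^1_c(V,\cF^1)$ have dimension one, while $\cF^1_0$ and $H^1_c(V,\cF^0)$ have dimension two.
\end{exa}

\subsection{Local and global duality}

Let $z=(x,y)\in Y$. A \emph{small neighborhood} of $z$ is an open neighborhood $U=(V\cap\Delta)\times I_1\times\dots\times I_r$ that meets only those facets and walls which contain $z$. Here $\Delta$ is an open ball centered at $x$ and the $I_j$ are intervals open in $\T$. These sets form a neighborhood basis at $z$.

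\begin{prop}\label{prop:local}
If $U$ is a small neighborhood of $z$, then
\[
H^q_c(U,\cF^{n-p})=0\ \text{ for }q\ne n,\qquad \dim H^n_c(U,\cF^{n-p})=\dim\cF^p_z.
\]
\end{prop}

\begin{proof}
Let $c=(\sigma,S,J)$ be a label of degree $n-p$. We claim that
\begin{equation}\label{eq:piece}
H^q_c(U,\R_{Y_c})=H^q_c(U\cap Y_c,\R)\cong
\begin{cases}\R&\text{if $q=n$ and $z\in Y_{\bar c}$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
If $z\notin\sigma\times\T^r$, then $U\cap Y_c$ is empty and $z\notin Y_{\bar c}$. Otherwise, stretching $\Delta$ radially from $x$ shows that $U\cap Y_c$ is homeomorphic to $\R^{n-a}\times[0,\infty)^a$, where $a$ is the number of walls of $\sigma\times\T^r$ through $z$ that are not deleted in $Y_c$. The compactly supported cohomology of this space is zero if $a>0$, and is $\R$ in degree $n$ if $a=0$. By Lemma \ref{lem:complement}, we have $a=0$ exactly when no wall through $z$ is deleted in $Y_{\bar c}$, that is, when $z\in Y_{\bar c}$. This proves \eqref{eq:piece}.

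Now apply Proposition \ref{prop:filtration} to $\cF^{n-p}$. By \eqref{eq:piece} and the long exact sequences, $H^\bullet_c(U,\cF^{n-p})$ lies in degree $n$, and its dimension is the number of labels $\bar c$ of degree $p$ with $z\in Y_{\bar c}$. By Proposition \ref{prop:filtration} for $\cF^p$, this number is $\dim\cF^p_z$.
\end{proof}

We can now prove Theorem \ref{thm2}.

\begin{thm}
On a tropical manifold $X$ of dimension $n$, the map $\PD\colon H^{p,q}_{d''}(X)\to H^{n-p,n-q}_{d'',c}(X)^*$ is an isomorphism for all $p$ and $q$.
\end{thm}

\begin{proof}
Let $U$ be a small neighborhood of a point $z$ in a chart. By \eqref{eq:dual} and Propositions \ref{prop:poincare} and \ref{prop:local}, the complex $\cD^\bullet(U)$ has cohomology only in degree zero, where its dimension is $\dim\cF^p_z$.

The map $\PD\colon\cF^p(U)\to H^0(\cD^\bullet(U))$ is injective. Indeed, a nonzero section $\alpha$ is a nonzero constant form near some interior point of a facet. Choose a constant $(n-p,n)$-superform $\gamma$ with $\alpha\wedge\gamma\ne0$ there, and a bump function $f\ge0$ supported near that point. Then $\int_U\alpha\wedge f\gamma\ne0$.

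Every constant form defined at $z$ is defined on all of $U$, so $\dim\cF^p(U)\ge\dim\cF^p_z$. The injection is therefore bijective, and
\[
0\to\cF^p(U)\to\cD^0(U)\to\cD^1(U)\to\cdots
\]
is exact. Since this holds on a neighborhood basis of every point, $\cD^\bullet$ is a fine resolution of $\cF^p$ on $X$. So is $\cA^{p,\bullet}$, by Proposition \ref{prop:poincare}. The map $\PD$ between them extends the identity of $\cF^p$, and hence induces an isomorphism on the cohomology of global sections. By \eqref{eq:dual}, this is the assertion.
\end{proof}

\end{document}
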